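\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Stra}{\mathcal{H}(\mu)}
\newcommand{\MS}{\Xi\overline{\mathcal{M}}_{g,n}(\mu)}
\newcommand{\oM}{\overline{M}}
\newcommand{\Eh}{E^{\mathrm{hor}}}
\newcommand{\Vlim}{V^{\mathrm{lim}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}

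\title{The boundary of linear subvarieties by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Benirschke's theorem that the closure of a linear subvariety in the moduli space of multi-scale differentials meets every open boundary stratum in a levelwise linear subvariety, with explicit equations. Meromorphic strata, complex coefficients and arbitrary level graphs are allowed. The hard half of the theorem, that the limiting equations suffice to cut out the boundary, is reduced to a dimension count. The count uses only the leading term of a period along a holomorphic arc.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $\mu=(\mu_1,\dots,\mu_n)$ with sum $2g-2$, and let $\Stra$ be the stratum of meromorphic differentials $\omega$ on genus $g$ curves with divisor of type $\mu$. Write $P$ for the set of marked poles and $Z$ for the other marked points. The integrals of $\omega$ over cycles that avoid $P$ and have boundary in $Z$ form local coordinates on $\Stra$, the period coordinates.

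\begin{definition}
An irreducible algebraic subvariety $M\subseteq\Stra$ is \emph{linear} if period coordinates identify it, near each of its points, with a finite union of complex linear subspaces.
\end{definition}

Orbit closures for $\GL^+(2,\RR)$ in holomorphic strata are examples, by \cite{EMM,Filip}.

Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM} embedded $\Stra$ in the moduli space of multi-scale differentials $\MS$, whose quotient by $\CC^*$ is compact. Its open boundary strata $D_\Gamma$ are indexed by enhanced level graphs $\Gamma$. Each $D_\Gamma$ has period coordinates of its own, which come in one group for each level. A subvariety of $D_\Gamma$, possibly reducible, is \emph{levelwise linear} if it is locally a finite union of sets defined by linear equations, each involving a single level. The purpose of this paper is to give a short proof of the following result.

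\begin{theorem}[Main theorem; Benirschke \cite{Ben}]\label{thm:main}
Let $M\subseteq\Stra$ be a linear subvariety, with closure $\oM\subseteq\MS$. For every $\Gamma$, the intersection $\oM\cap D_\Gamma$ is a levelwise linear subvariety of $D_\Gamma$. Its equations near a point are obtained from the equations of $M$ at nearby points by the rule below. The same holds for the projectivization $\PP M$.
\end{theorem}

\subsection*{The linear equations of the boundary}
A linear equation is a relative homology class. On a surface close to $D_\Gamma$, its \emph{top level} is the smallest $i$ such that it can be represented in the part of the surface of level at most $i$. Put the equations of a branch of $M$ in row echelon form, in a basis compatible with the filtration \eqref{eq:flag} below. Each row is then treated as follows.
\begin{enumerate}
\item It is deleted if it has non-zero intersection number with the vanishing cycle of some horizontal node on its top level.
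\item Otherwise it is replaced by its restriction to its top level.
\end{enumerate}
The resulting equations define the boundary of that branch. Proposition~\ref{prop:main} states this without choosing a basis. In particular, if $M$ has equations over a subfield of $\CC$, then so does $\oM\cap D_\Gamma$.

\subsection*{Algebraicity}
As in \cite{Ben}, the local argument uses the algebraicity of $M$ only to know that $\oM$ is analytic. This lets us reach boundary points along holomorphic arcs. Along general continuous paths the equations need not pass to the limit \cite[Section~4]{CW}.

\subsection{Relationship to previous work}
For orbit closures and limits of finite area, the top level of the boundary was described by Mirzakhani and Wright \cite{MW} and by Chen and Wright \cite{CW}. The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. The finer local results of \cite{BDG,CMS} build on it.

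That proof extends ``log periods'' holomorphically to the boundary and shows that the equations of $M$ are invariant under the monodromy of an arc. It then constructs a countable family of log period spaces, to which the equations extend. A Jacobian computation in a specially constructed homology basis shows that the extended equations define a manifold whose boundary submerses onto the expected linear space. Finally, arcs through two prescribed points are lifted and projected. None of these steps is needed here.

Several ingredients do come from \cite{Ben}: the filtrations and the specialization morphism (Section~4 there), the splitting of a period into thick and thin parts (Section~5), and the use of arcs to show that the limiting equations are necessary (Sections~6 and~7). Our Proposition~\ref{prop:period} keeps just the leading term of the period computation made there, and our relation \eqref{eq:K} is the leading term of the monodromy relation found there. Related period estimates appear in \cite{Dozier}. We prove all that we use of this material.

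What is new is the proof of sufficiency by a dimension count, in Section~\ref{sec:count}. Dimensions of boundary strata of $M$ are also studied in \cite{BDG}, but with Theorem~\ref{thm:main} as an input. Our Lemma~\ref{lem:dim} is an elementary instance of a principle from tropical geometry, that vanishing orders along arcs detect dimension; compare \cite{BG,PS}.

\subsection{Outline of the proof}
Let $N$ be a branch of $\oM$, and let $\Vlim\subseteq D_\Gamma$ be the linear space given by the rule above. Taking limits along arcs shows that $N\cap D_\Gamma\subseteq\Vlim$. As $\Vlim$ is a connected manifold, it remains to compare dimensions.

Locally $D_\Gamma$ is cut out by parameters $t_i$, one for each of the $m$ lower levels, and $h_e$, one for each horizontal node. Suppose there are no horizontal nodes. Then no equation is deleted, so $\dim\Vlim=\dim M-m$. On the other hand, $m$ equations lower the dimension of $N$ by at most $m$, and the proof is complete.

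In general each deleted equation makes $\Vlim$ larger by one dimension. But it also imposes one linear relation on the vanishing orders of the $h_e$ along arcs in $N$, weighted by residues. Lemma~\ref{lem:dim} shows that each such relation improves the lower bound for $\dim(N\cap D_\Gamma)$ by one. So the two dimensions again agree.

Section~\ref{sec:setup} lists the facts we quote, namely the plumbing charts of $\MS$ and three textbook properties of analytic sets. The proof occupies Sections~\ref{sec:filtr}--\ref{sec:equations}, and Section~\ref{sec:example} illustrates the count.

\section{Basic setup and notation}\label{sec:setup}

Homology has complex coefficients throughout, and $H_1(S,T)$ stands for $H_1(S,S\cap T)$. All local statements are made in orbifold charts. We write $\Delta$ for a small disk around $0\in\CC$, and $\Delta^*=\Delta\setminus\{0\}$.

\subsection{Local coordinates on the boundary}\label{sec:coords}
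Let $\Gamma$ have levels $0,-1,\dots,-m$. An edge $e$ joins levels $\ell(e^+)\geq\ell(e^-)$. It is \emph{horizontal} if these are equal and \emph{vertical} otherwise. Let $\Eh$ be the set of horizontal edges and $\Eh_i$ the set of those at level $i$.

A point of $D_\Gamma$ is represented by a stable curve $X$ with dual graph $\Gamma$, a differential $\eta_{(i)}$ on the normalization $X_{(i)}$ of each level, and a prong-matching, which plays no role locally. Let $q_e^\pm\in X_{(\ell(e^\pm))}$ be the preimages of the node $e$. If $e$ is horizontal, both are simple poles of $\eta$. If $e$ is vertical, $\eta$ has order $\pm\kappa_e-1$ at $q_e^\pm$, where $\kappa_e\geq1$. Among the marked points and preimages of nodes on $X_{(i)}$, let $P_{(i)}$ be the poles and $Z_{(i)}$ the others. Set
\[
H_{(i)}:=H_1(X_{(i)}\setminus P_{(i)},Z_{(i)}).
\]
Write $o(q)$ for a small positive loop around $q$. The residue conditions on $\eta_{(i)}$ say that its periods vanish on the subspace $R_i\subseteq H_{(i)}$ spanned by the following classes.
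\begin{itemize}
\item[(R1)] The classes $o(q_e^+)+o(q_e^-)$ for $e\in\Eh_i$.
\item[(R2)] For each connected component $C$ of the part of $X$ above level $i$ that contains no marked pole, the sum of the $o(q_e^-)$ over the edges $e$ joining $C$ to level $i$.
\end{itemize}
Put $A_i:=(H_{(i)}/R_i)^*$. The periods of $\eta$ identify a chart $U$ of $D_\Gamma$ with an open subset of
\[
A_0\times\prod_{i<0}\PP(A_i).
\]
We take $U$ to be convex in a product of affine charts, and we fix representatives $\eta$ of its points that vary holomorphically.

\subsection{The universal family}\label{sec:family}
The complex structure of $\MS$ is defined by plumbing \cite[Sections~8--10]{BCGGM}; see \cite[Sections~2 and~3]{Ben} for a summary. Around any point of $D_\Gamma$ the construction gives a chart
\[
B=U\times\Delta^{m}\times\Delta^{\Eh},\qquad b=\bigl(\eta,(t_i)_{i<0},(h_e)_{e\in\Eh}\bigr).
\]
In this chart the boundary is $D=\{\prod t_i\prod h_e=0\}$, and $D_\Gamma$ is $U=\{t=0,\,h=0\}$. The scale of level $i$ is $\tau_i=\prod_{k=i}^{-1}t_k^{a_k}$, where the $a_k$ are positive integers and $\tau_0=1$. Thus
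\begin{equation}\label{eq:scales}
\text{for $j<i$, the function $\tau_j/\tau_i$ is holomorphic and vanishes on $\{t=0\}$.}
\end{equation}
There is a family of pointed stable curves $\calY\to B$ with a relative differential $\omega$. Its fiber over $b\notin D$ is the point of $\Stra$ that $b$ represents, and its underlying curve over a point of $U$ is the corresponding curve $X$. It is the union of the following pieces, which meet along the circles $|u|=\delta$ and $|v|=\delta$ for a fixed $\delta>0$.
\begin{itemize}
\item[(P1)] For each level $i$ there is a \emph{thick part}, a smooth family over $B$ of compact Riemann surfaces with boundary. It contains the marked points of level $i$. On it, $\omega/\tau_i$ extends holomorphically over all of $B$, apart from the marked poles, and equals $\eta_{(i)}$ over $U$.
\item[(P2)] For each edge $e$ there is a \emph{neck} $\{uv=s_e(b),\ |u|,|v|\leq\delta\}$, with $u$ the coordinate on the side of $q_e^+$. Here $s_e=h_e$ if $e$ is horizontal, and $s_e$ is a non-constant monomial in $t$ if $e$ is vertical. For some holomorphic function $r_e$ on $B$,
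\[
\omega=r_e\frac{du}{u}\quad(e\text{ horizontal}),\qquad
\omega=\bigl(\tau_{\ell(e^+)}u^{\kappa_e}+r_e\bigr)\frac{du}{u}\quad(e\text{ vertical}).
\]
\end{itemize}
Integrating over the circle $|v|=\delta$ and using (P1), we see that
\[
\hat r_e:=r_e/\tau_{\ell(e^-)}
\]
is holomorphic on $B$, and that on $U$ it is minus the residue of $\eta$ at $q_e^-$. For horizontal $e$ this residue is non-zero, and we shrink $B$ so that $\hat r_e$ has no zeros. For vertical $e$, the function $r_e/\tau_{\ell(e^+)}$ vanishes on $U$ by \eqref{eq:scales}, so $\eta=u^{\kappa_e-1}du$ on the disk $|u|\leq\delta$ around $q_e^+$.

Since $B$ is contractible, we can fix a smooth trivialization of the thick parts that preserves the marked points and the points $u=\delta$ and $v=\delta$. We use it to identify the thick parts of all fibers.

\subsection{Analytic sets}
The irreducible components of an analytic set form a locally finite family. For an irreducible analytic set $N$ and a closed analytic subset $S\subsetneq N$, we use the following standard facts; see \cite{GR}.
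\begin{itemize}
\item[(A1)] We have $\dim S<\dim N$. If $S$ contains the singular locus, then $N\setminus S$ is a connected manifold.
\item[(A2)] Every component of the common zero set of $k$ holomorphic functions on $N$ has dimension at least $\dim N-k$.
\item[(A3)] For every $b\in N$ there is a holomorphic map $\alpha:\Delta\to N$ with $\alpha(0)=b$ and $\alpha(\Delta^*)\subseteq N\setminus S$.
\end{itemize}
The last of these is the curve selection lemma. One obtains $\alpha$ by cutting $N$ with $\dim N-1$ general hyperplanes through $b$ and normalizing a branch of the resulting curve.

\section{Level filtrations}\label{sec:filtr}

Fix a base point $x\in B\setminus D$ and let $\Sigma:=\calY_x\setminus P$. Each neck of $\Sigma$ is an annulus. In it we choose a path $c_e$ from $u=\delta$ to $v=\delta$, and we orient the core curve $\lambda_e$ so that $\langle c_e,\lambda_e\rangle=1$. Let $\Sigma_{\leq i}\subseteq\Sigma$ be the union of the thick parts of level at most $i$ and the necks with $\ell(e^+)\leq i$.

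\begin{definition}
Let $L_i$ be the image of $H_1(\Sigma_{\leq i},Z)$ in $H_1(\Sigma,Z)$, and let
\[
W_i:=\{\gamma\in L_i:\langle\gamma,\lambda_e\rangle=0\text{ for all }e\in\Eh_i\}.
\]
\end{definition}

These subspaces form a filtration
\begin{equation}\label{eq:flag}
H_1(\Sigma,Z)=L_0\supseteq W_0\supseteq L_{-1}\supseteq\dots\supseteq W_{-m}\supseteq L_{-m-1}=0.
\end{equation}
A neck is obtained from its two boundary circles and $c_e$ by attaching a $2$-cell. Hence every $\gamma\in L_i$ is represented by a relative cycle
\begin{equation}\label{eq:rep}
c=\beta+\sum_{\ell(e^+)\leq i}n_ec_e,\qquad n_e=\langle\gamma,\lambda_e\rangle,
\end{equation}
where $\beta$ is a chain in the thick parts of level at most $i$.

If $\gamma\in W_i$, we form the \emph{restriction} $c_\top$ of $c$ to level $i$ as follows. Keep the part of $\beta$ at level $i$. For each vertical $e$ with $\ell(e^+)=i$, replace $c_e$ by the radius from $u=\delta$ to $q_e^+$ in $X_{(i)}$. Discard everything else. Since $n_e=0$ for $e\in\Eh_i$, the result has boundary in $Z_{(i)}$, and so defines a class $c_\top\in H_{(i)}$.

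\begin{lemma}\label{lem:kernel}
If $\gamma\in W_i$ and $c_\top\in R_i$, then $\gamma\in L_{i-1}$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be $\Sigma_{\leq i}$ with the open necks of $\Eh_i$ removed, so that $c$ is a relative cycle of $(\Sigma',Z)$. Collapsing the lower boundary circle of a neck that descends from level $i$ turns it into a disk around $q_e^+$. Hence $H_1(\Sigma',\Sigma_{\leq i-1}\cup Z)=H_{(i)}$ by excision, and the exact sequence of the triple reads
\[
H_1(\Sigma_{\leq i-1},Z)\longrightarrow H_1(\Sigma',Z)\longrightarrow H_{(i)},
\]
where the second map sends $c$ to $c_\top$. The kernel of this map thus goes to $L_{i-1}$ in $H_1(\Sigma,Z)$. So it suffices to lift each generator of $R_i$ to a cycle in $\Sigma'$ whose class in $H_1(\Sigma,Z)$ lies in $L_{i-1}$.

Lift the loops $o(q_e^\pm)$ to the corresponding boundary circles of the necks. A class of type (R1) then bounds a neck in $\Sigma$. For type (R2), consider the circles $|v|=\delta$ of all edges that leave $C$. Together they bound a compact subsurface of $\Sigma$, because $C$ has no marked pole. So the sum of those at level $i$ is homologous to minus the sum of the others, and the others lie in $\Sigma_{\leq i-1}$.
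\end{proof}

\section{Periods along one-parameter families}\label{sec:periods}

An \emph{arc} is a holomorphic map $\alpha:\Delta\to B$ such that $\alpha(\Delta^*)\subseteq B\setminus D$ and $\alpha(0)\in\{t=0\}$. We do not require the $h_e$ to vanish at $\alpha(0)$. The \emph{weight} of $\alpha$ is the vector $w(\alpha)\in\CC^{\Eh}$ with entries
\[
w_e(\alpha):=\hat r_e(\alpha(0))\cdot\ord_{0}(h_e\circ\alpha).
\]
Since $\hat r_e$ has no zeros,
\begin{equation}\label{eq:support}
w_e(\alpha)\neq0\iff h_e(\alpha(0))=0.
\end{equation}

A period $\int_\gamma\omega$ is a holomorphic germ at $x$, and it continues analytically along all paths in $B\setminus D$. By a \emph{branch along $\alpha$} we mean its continuation along some path from $x$ to a point $\alpha(z_0)$ with $z_0>0$, and then along $\alpha(z)$ as the real number $z$ decreases to $0$.

\begin{proposition}\label{prop:period}
Let $\alpha$ be an arc and let $\gamma\in L_i$ be represented by $c$ as in \eqref{eq:rep}. For every branch along $\alpha$,
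\begin{equation}\label{eq:loglimit}
\lim_{z\to0^+}\frac{1}{\tau_i\log z}\int_\gamma\omega=\sum_{e\in\Eh_i}\langle\gamma,\lambda_e\rangle\,w_e(\alpha).
\end{equation}
If moreover $\gamma\in W_i$ and $\alpha(0)=\eta\in U$, then
\begin{equation}\label{eq:limit}
\lim_{z\to0^+}\frac{1}{\tau_i}\int_\gamma\omega=\int_{c_\top}\eta_{(i)}.
\end{equation}
\end{proposition}

\begin{proof}
To transport $c$ along a path in $B\setminus D$, we keep $\beta$ fixed in the trivialization and deform each $c_e$ as a path from $u=\delta$ to $u=s_e/\delta$. By (P2),
\begin{equation}\label{eq:expansion}
\frac1{\tau_i}\int_\gamma\omega=G+\sum_{\ell(e^+)\leq i}n_e\,\hat r_e\,\frac{\tau_{\ell(e^-)}}{\tau_i}\log\frac{s_e}{\delta^2},
\end{equation}
where the logarithms are continued along the path and
\[
G=\int_\beta\frac{\omega}{\tau_i}+\sum_{\substack{e\text{ vertical}\\ \ell(e^+)\leq i}}n_e\,\frac{\tau_{\ell(e^+)}}{\tau_i}\int_\delta^{s_e/\delta}u^{\kappa_e-1}du.
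\]
By (P1) and \eqref{eq:scales}, the function $G$ is single-valued and continuous on $B$. On $U$ we have $s_e=0$, and only the terms of level $i$ survive. So if $\gamma\in W_i$, then $G=\int_{c_\top}\eta_{(i)}$ on $U$.

Along $\alpha$, every branch of $\log(s_e/\delta^2)$ equals $\ord_0(s_e\circ\alpha)\log z+O(1)$. By \eqref{eq:scales}, the terms of the sum in \eqref{eq:expansion} with $\ell(e^-)<i$ are therefore $O(z|\log z|)$, and they tend to zero. The remaining terms are those with $e\in\Eh_i$. Dividing by $\log z$ gives \eqref{eq:loglimit}. If $\gamma\in W_i$, these terms are absent, which gives \eqref{eq:limit}.
\end{proof}

\begin{corollary}\label{cor:spec}
The rule $\gamma\mapsto c_\top$ defines a linear map $f_i:W_i\to H_{(i)}/R_i=A_i^*$, the \emph{specialization morphism}. Its kernel is $L_{i-1}$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:limit} to the arcs $z\mapsto(\eta,z,\dots,z)$. It shows that, for every $\eta\in U$, the number $\int_{c_\top}\eta_{(i)}$ depends only on $\gamma$, and does so linearly. These $\eta_{(i)}$ span $A_i$ because $U$ is open, so $f_i$ is well defined. A class in $L_{i-1}$ has a representative with $c_\top=0$, so $L_{i-1}\subseteq\ker f_i$. The reverse inclusion is Lemma~\ref{lem:kernel}.
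\end{proof}

\section{The defining equations on the boundary}\label{sec:equations}

Let $M$ be a linear subvariety. Since $\MS$ is algebraic \cite[Theorem~1.3]{BCGGM}, so is $\oM$. Hence $\oM\cap B$ is an analytic set of pure dimension $\dim M$ with no component inside $D$.

Let $N$ be an irreducible component of $\oM\cap B$ that contains a point $b_0\in U$. Let $N^\circ$ be the set of points of $N\setminus D$ at which $\oM$ is smooth. By (A1) it is a connected manifold. Take the base point $x$ of Section~\ref{sec:filtr} to be any point of $N^\circ$. Near $x$, the variety $M$ is a single linear subspace $V\subseteq H^1(\Sigma,Z)$. We write $\calE:=\Ann(V)\subseteq H_1(\Sigma,Z)$ for its space of equations.

\begin{definition}
Let $V_i\subseteq A_i$ be the annihilator of $f_i(\calE\cap W_i)$, and let
\[
\Vlim:=U\cap\Bigl(V_0\times\prod_{i<0}\PP(V_i)\Bigr).
\]
\end{definition}

Equivalently, $V_i=(f_i^*)^{-1}(V|_{W_i})$, which is the description in \cite[Section~10]{Ben}. The precise form of the main theorem is the following.

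\begin{proposition}\label{prop:main}
We have $N\cap U=\Vlim$.
\end{proposition}

Both inclusions rest on one observation. By (A3), every $b\in N\cap\{t=0\}$ is the center $\alpha(0)$ of an arc with $\alpha(\Delta^*)\subseteq N^\circ$. Join $x$ to $\alpha(z_0)$ by a path in $N^\circ$. By the identity theorem on $N^\circ$, the resulting branches satisfy
\begin{equation}\label{eq:vanish}
\int_F\omega=0\quad\text{along $\alpha$, for all }F\in\calE.
\end{equation}

\begin{proof}[Proof of the inclusion $N\cap U\subseteq\Vlim$]
Take such an arc with center $\eta\in N\cap U$. For $F\in\calE\cap W_i$, equations \eqref{eq:vanish} and \eqref{eq:limit} show that $f_i(F)$ vanishes on $\eta_{(i)}$. Hence $\eta_{(i)}\in V_i$ for all $i$.
\end{proof}

\subsection{The dimension count}\label{sec:count}
The reverse inclusion needs the following sharpening of (A2).

\begin{lemma}\label{lem:dim}
Let $Y\subseteq B$ be an irreducible analytic set containing $b_0$, and let $K\subseteq\CC^{\Eh}$ be a linear subspace. Suppose that for every $b\in Y$ some vector in $K$ has support exactly $\{e:h_e(b)=0\}$. Then
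\[
\dim\bigl(Y\cap\{h=0\}\bigr)\geq\dim Y-\dim K.
\]
\end{lemma}

\begin{proof}
Set $Y_0:=Y$. As long as some $h_e$ is not identically zero on $Y_{j-1}$, choose such an $e$ and let $Y_j$ be an irreducible component of $Y_{j-1}\cap\{h_e=0\}$ through $b_0$. The sets
\[
S_j:=\{e\in\Eh: h_e\equiv0\text{ on }Y_j\}
\]
increase strictly. So the process ends with some $Y_k\subseteq\{h=0\}$, and $\dim Y_k\geq\dim Y-k$ by (A2).

Since $Y_j$ is irreducible, it contains a point at which no $h_e$ with $e\notin S_j$ vanishes. By hypothesis, $K$ then contains a vector with support $S_j$. Vectors with supports $\emptyset\neq S_1\subsetneq\dots\subsetneq S_k$ are linearly independent, so $k\leq\dim K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $K\subseteq\CC^{\Eh}$ be the space of vectors $w$ such that
\begin{equation}\label{eq:K}
\sum_{e\in\Eh_i}\langle F,\lambda_e\rangle\,w_e=0\qquad\text{for all $i$ and all }F\in\calE\cap L_i.
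\end{equation}
Let $Y$ be an irreducible component of $N\cap\{t=0\}$ through $b_0$. By (A2), $\dim Y\geq\dim M-m$. Every $b\in Y$ is the center of an arc $\alpha$ satisfying \eqref{eq:vanish}. Its weight $w(\alpha)$ lies in $K$ by \eqref{eq:loglimit}, and has support $\{e:h_e(b)=0\}$ by \eqref{eq:support}. As $Y\cap\{h=0\}\subseteq N\cap U$, Lemma~\ref{lem:dim} gives
\begin{equation}\label{eq:lower}
\dim(N\cap U)\geq\dim M-m-\dim K.
\end{equation}

We now compute $\dim\Vlim$. Put
\[
d:=\sum_i\dim\frac{\calE\cap L_i}{\calE\cap W_i},\qquad
d':=\sum_i\dim\frac{\calE\cap W_i}{\calE\cap L_{i-1}}.
\]
These count the deleted and the surviving equations. By \eqref{eq:flag},
\[
d+d'=\dim\calE=\dim B-\dim M.
\]
In \eqref{eq:K}, different levels involve disjoint sets of variables, and $F\in\calE\cap L_i$ gives the trivial relation exactly when $F\in W_i$. Hence $\dim K=|\Eh|-d$.

The set $\Vlim$ contains $b_0$ by the first inclusion, and it is the intersection of the convex set $U$ with an affine subspace. It is therefore a connected manifold. Its codimension in $U$ is $\sum_i\dim f_i(\calE\cap W_i)$, which equals $d'$ by Corollary~\ref{cor:spec}. Consequently
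\[
\dim\Vlim=\dim B-m-|\Eh|-d'=\dim M-m-|\Eh|+d=\dim M-m-\dim K.
\]
By \eqref{eq:lower}, the closed analytic subset $N\cap U$ of $\Vlim$ has full dimension. By (A1) it is all of $\Vlim$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\oM\cap D_\Gamma$ is algebraic. Let $b_0$ be one of its points and $B$ a chart around $b_0$. Finitely many irreducible components of $\oM\cap B$ contain $b_0$, and a smaller neighborhood of $b_0$ meets no others. Apply Proposition~\ref{prop:main} to each of them. It shows that, in this neighborhood, $\oM\cap D_\Gamma$ is a finite union of sets $\Vlim$, and so is levelwise linear. Any smooth point of $M$ in the neighborhood can serve as the base point $x$ for the component on which it lies. A linear branch at a singular point of $M$ can be used as well, since it has the same equations at nearby smooth points.

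Next we check that $\Vlim$ is given by the rule in the introduction. Choose any basis of $H_1(\Sigma,Z)$ such that each term of \eqref{eq:flag} is spanned by a final segment. Let $F_1,\dots,F_k$ be a basis of $\calE$ in row echelon form. The pivots are distinct, so the intersection of $\calE$ with a term of \eqref{eq:flag} is spanned by the rows lying in that term. Thus $f_i(\calE\cap W_i)$ is spanned by the restrictions $f_i(F_l)$ of the rows $F_l\in W_i\setminus L_{i-1}$, while the rows in $L_i\setminus W_i$ are not used. This is the stated rule. The filtration and the maps $f_i$ are defined over $\QQ$, so the rule does not enlarge the field of coefficients.

Finally, $M$ and $\oM$ are $\CC^*$-invariant, because the local equations of $M$ are homogeneous. On $D_\Gamma$ the action rescales the factor $A_0$. Hence the closure of $\PP M$ meets $\PP D_\Gamma$ locally in the union of the corresponding sets $\prod_{i\leq0}\PP(V_i)$.
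\end{proof}

\section{An example}\label{sec:example}

Lemma~\ref{lem:dim} is already needed at a cusp of a Teichm\"uller curve. Let $\varphi=(1+\sqrt5)/2$. Consider the L-shaped surface in $\mathcal{H}(2)$ whose two horizontal cylinders have circumferences $\varphi,1$ and heights $1,\varphi^{-1}$. Its $\GL^+(2,\RR)$-orbit is a linear subvariety $M$ of dimension two \cite{McM}. Let $\lambda_1,\lambda_2$ be the core curves of the cylinders, and let $\gamma_1,\gamma_2$ be vertical saddle connections crossing them. Then $\calE$ is spanned by
\[
\gamma_1-\varphi\gamma_2\qquad\text{and}\qquad\lambda_1-\varphi\lambda_2.
\]
Stretching the surface vertically leads to a boundary point with one level and two horizontal nodes. The first equation is deleted and the second survives, so $\Vlim$ is the line $\int_{\lambda_1}\eta=\varphi\int_{\lambda_2}\eta$.

Applying (A2) to $h_1$ and $h_2$ gives only $\dim(N\cap U)\geq0$. The deleted equation, however, confines the weights of arcs to the line $K=\{w_1=\varphi w_2\}$. So $h_1$ and $h_2$ vanish at the same points of $N$, and \eqref{eq:lower} gives the correct bound $\dim(N\cap U)\geq1$.

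\end{document}
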